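\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\co{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\Uni}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{The Bott cofiber sequence in deformation $K$-theory\\
via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lawson's theorem that the cofiber of the Bott
map on the unitary deformation $K$-theory of a finitely generated group
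is its deformation representation ring. Schur's lemma for compact groups
and a single rotation homotopy replace the filtration by dimensions of
irreducible representations.
\end{abstract}

The unitary representations of a discrete group $G$ vary in continuous
families, and in studying these one may either remember or forget the
automorphisms of each representation. Remembering them leads to the
unitary form $\K G$ of Carlsson's deformation $K$-theory
\cite{carlsson,product}, a module over the connective $K$-theory
spectrum $ku$. Forgetting them leads to the deformation representation
ring $R[G]$ of \cite{completed}, a module over $\HZ$.

Lawson \cite[Theorem~3 and Corollary~4]{bott} showed that for every
finitely generated $G$ the forgetful map induces a weak equivalence
\[
\HZ \wedge_{ku} \K G \to R[G],
\]
so that there is a homotopy cofiber sequence
$\Sigma^2 \K G \to \K G \to R[G]$. This is how one passes between
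deformation $K$-theory and moduli spaces of representations; see for
instance \cite{ramras,gritschacher}. Our aim is a simpler proof of the
same statement.

The original argument, which is the only one we know of, filters both
sides by the dimensions of irreducible summands. On the side of $R[G]$
the layers are found from pushouts of topological abelian monoids. On
the side of $\K G$ they come from \cite{product}, which develops
equivariant $\Gamma$-spaces, constructs $\PU(N)$-equivariant forms of
$ku$, and proves localization sequences using quasifibrations. We need
none of this, and never decompose a representation of $G$ into
irreducibles.

Instead we introduce a symmetry. A point of $\K G$ is a configuration of
representations lying inside an ambient inner product space. Tensoring
that space with $V = \mb C^n$ gives a spectrum $\K G[V]$ with an action
of $\Uni(V)$, and there is an equivariant multiplication map
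\[
\mu\co \K G \wedge_{ku} ku[V] \to \K G[V].
\]
By Schur's lemma, the fixed points of a closed subgroup $H$ on either side
are a sum of copies of $\K G$, one for each irreducible representation
of $H$ occurring in $V$. So $\mu$ is an equivalence on all fixed points,
and therefore on orbits. A rotation shows that as $n$ grows the orbits
of $\K G[V]$ converge to $R[G]$. In particular those of $ku[V]$ converge
to $\HZ$, and the theorem follows.

The ingredients have precedents. The configuration model is due to Segal
\cite{segalhom}, was adapted to $\K G$ in \cite{product}, and is used
here in the multiplicative form of Schwede \cite[Section~6.3]{schwede}.
Splitting fixed points into isotypical parts is classical in equivariant
$K$-theory \cite{segaleq}; for its use with configuration models see
\cite{schwede,ho}. Orbits are recovered from fixed points by Elmendorf's
construction \cite{elmendorf}, and the idea of applying this to a moduli
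space was suggested by the homotopy theory of orbispaces \cite{gh,rezk}.
Lawson uses a related rotation in \cite[Section~6]{bott} for a different
purpose, the study of simultaneous similarity. Like him, we take
equivariant cell structures from Park and Suh \cite{ps1,ps2}. What we
contribute is the deduction of the cofiber sequence from the map $\mu$.

Section~\ref{sec:def} sets up the spectra, section~\ref{sec:orbits}
identifies the orbits, and section~\ref{sec:fixed} computes the fixed
points and proves the theorem. Section~\ref{sec:example} shows in an
example how passing to orbits kills the Bott element.

\section{Definitions}
\label{sec:def}

Throughout, $G$ is a discrete group with a finite generating set $S$
containing $1$. Spaces are compactly generated weak Hausdorff, and inner
product spaces are complex.

Let $W$ be a finite dimensional inner product space. A \emph{$G$-plane}
in $W$ is a subspace $E$ together with a homomorphism
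$\rho\co G \to \Uni(E)$. We extend each $\rho(g)$ by zero on $E^\perp$,
so that $\rho(1)$ is the projection onto $E$. The $G$-planes then form a
compact real algebraic subset of $\End(W)^S$. For a finite based set
$Z$, let $\K G(Z;W)$ be the space of families of mutually orthogonal
$G$-planes indexed by the non-basepoint elements of $Z$. Orthogonal sum
makes this a $\Gamma$-space.

As with any $\Gamma$-space, we extend it to based spaces $X$ by a coend;
on spheres this agrees with geometric realization. A point of
$\K G(X;W)$ is a finite configuration
\[
\sum_j (E_j,\rho_j)\, x_j
\]
of points $x_j \in X$ labeled by mutually orthogonal $G$-planes. Labels
at the same point are added, and zero labels and labels at the basepoint
are discarded. If $W$ has countably infinite dimension, we take the
colimit over its finite dimensional subspaces. The construction is
continuously functorial in isometric embeddings of $W$. The embeddings
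between two spaces of countably infinite dimension form a contractible
space. Each is therefore homotopic to an isomorphism, and induces a
homotopy equivalence on $\K G(X;-)$.

The topological abelian monoid
\[
\Rep(G) = \coprod_{d \geq 0} \Hom(G,\Uni(d))/\Uni(d)
\]
defines a $\Gamma$-space $Z \mapsto \Rep(G)^{Z \setminus *}$, whose
values on the spheres $S^m$ form the spectrum $R[G]$. For the trivial
group these values are $\Sym^\infty(S^m)$. By the Dold--Thom theorem we
may take $\HZ = R[1]$.

To have strict module structures we use orthogonal spectra. Let $\cU_m$
be the polynomial ring $\mb C[z_1,\ldots,z_m]$, with the
$\mathrm{O}(m)$-invariant inner product for which the
$z^\alpha/\sqrt{\alpha!}$ are orthonormal. Write $e \in \cU_m$ for the
constant polynomial $1$. Multiplication is an isometry
$\cU_l \otimes \cU_m \cong \cU_{l+m}$. For a nonzero finite dimensional
inner product space $V$, set
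\[
\K G[V]_m = \K G(S^m;\, \cU_m \otimes V),
\]
with $\mathrm{O}(m)$ acting on both $S^m$ and $\cU_m$. We write $ku[V]$
when $G$ is trivial, and omit $[V]$ when $V = \mb C$. Tensor product of
labels,
\[
\Big(\sum_i E_i\, x_i\Big) \cdot \Big(\sum_j F_j\, y_j\Big)
 = \sum_{i,j} (E_i \otimes F_j)\,(x_i \wedge y_j),
\]
together with the unit maps $x \mapsto (\mb C e)\,x$, makes $ku$ a
commutative ring spectrum, $\K G$ a commutative $ku$-algebra, and
$\K G[V]$ a $\K G$-module. The group $\Uni(V)$ acts on $\K G[V]$ by
module maps. The spectrum $ku$ is connective $K$-theory
\cite{segalhom,schwede}. The same product formula makes $R[G]$ a
commutative $\HZ$-algebra. Replacing each label by its isomorphism class
gives $\Uni(V)$-invariant maps
\[
q\co \K G[V] \to R[G], \qquad q\co ku[V] \to \HZ,
\]
which respect these products.

The model of $\K G$ in \cite{bott,product} uses one infinite dimensional
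space $\cU$ at every level. For a unit vector $u \in \cU$, tensoring
with $u$ and with $e$ gives maps
\[
\K G(S^m;\cU_m) \to \K G(S^m;\cU_m \otimes \cU) \leftarrow \K G(S^m;\cU),
\]
which are homotopy equivalences for $m \geq 1$ and commute with $q$.
Products in that model are parameterized by the operad of isometric
embeddings $\cU^{\otimes k} \to \cU$. Both maps respect the equivalent
suboperad of embeddings with $u^{\otimes k} \mapsto u$, so the two models
have equivalent module structures.

A weak equivalence of orthogonal spectra is a $\pi_*$-isomorphism. We
use the usual elementary properties of these \cite[Section~7]{mmss}.
We also use that every $ku$-module has a cofibrant replacement, and that
smashing over $ku$ with a cofibrant module preserves all weak
equivalences \cite[Theorem~12.1 and Proposition~12.7]{mmss}. Fix a
cofibrant replacement $Q \to \K G$, so that $Q \wedge_{ku} (-)$ is the
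derived smash product with $\K G$. Fixed points and orbits of spectra
are always the strict ones, formed level by level.

\section{The representation ring as an orbit spectrum}
\label{sec:orbits}

We begin with the point-set input. Suppose a unitary group $U$ acts
linearly and algebraically on a finite dimensional real vector space,
and $A \subset B$ are compact invariant semialgebraic subsets. The
theorem of Park and Suh \cite{ps1,ps2} states that $(B,A)$ admits the
structure of a finite $U$-CW pair.

\begin{prop}
\label{prop:cells}
For finite dimensional $W$, the space $\K G(S^m;W)$ is compact
Hausdorff. The $\Uni(V)$-space $\K G[V]_m$ is obtained from its
basepoint by attaching a sequence of cells $\Uni(V)/H \times D^k$.
\end{prop}

\begin{proof}
Realize $S^m$ as a round sphere in $\mb R^{m+1}$ with its basepoint at
the origin, and consider the continuous $\Uni(W)$-equivariant map
\[
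\K G(S^m;W) \to \big(\mb R^{m+1} \otimes \End(W)\big)^S, \qquad
\sum_j (E_j,\rho_j)\,x_j \mapsto
\Big(\sum_j x_j \otimes \rho_j(s)\Big)_{s \in S}.
\]
It is injective. Indeed, take the $x_j$ distinct and nonzero. The
component $s=1$ is a tuple of commuting Hermitian operators whose
nonzero joint eigenvalues are the $x_j$, with eigenspaces $E_j$, and the
other components then determine the $\rho_j$.

If $d = \dim W$, the compact real algebraic set
$\K G(\{1,\ldots,d\}_+;W) \times (S^m)^d$ maps onto $\K G(S^m;W)$, and
its composite with the map above is polynomial. Hence $\K G(S^m;W)$ is
embedded as a compact set, which is semialgebraic by the
Tarski--Seidenberg theorem. These embeddings are compatible with
enlarging $W$. Now exhaust $\cU_m$ by finite dimensional subspaces
$0 = W_0 \subset W_1 \subset \cdots$, and apply the theorem of Park and
Suh to each inclusion
$\K G(S^m;W_j \otimes V) \subset \K G(S^m;W_{j+1} \otimes V)$.
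\end{proof}

\begin{prop}
\label{prop:orbits}
The maps $q$ induce a weak equivalence of $ku$-modules
\[
\hocolim_n\ \K G[\mb C^n]/\Uni(n) \to R[G].
\]
\end{prop}

\begin{proof}
Fix $m$. For finite dimensional $W \subset \cU_m$ containing $e$, let
\[
Y(W,V) = \K G(S^m; W \otimes V)/\Uni(V),
\]
a compact Hausdorff space. An isometric embedding $V \to V'$ induces a
\emph{stabilization map} $Y(W,V) \to Y(W,V')$. It is independent of the
embedding, since any two differ by an element of $\Uni(V')$. The space
$\K G[V]_m/\Uni(V)$ is the union of the $Y(W,V)$ along closed
inclusions. So it suffices to show, for all $k$, that the second map in
\[
\colim_n \pi_k Y(\mb C e,\mb C^n) \xrightarrow{\ i\ }
\colim_{n,W} \pi_k Y(W,\mb C^n) \xrightarrow{\ q\ } \pi_k (R[G]_m)
\]
is bijective. We show that $qi$ is bijective and $i$ is surjective.

Two configurations in $\mb C^n$ lie in the same $\Uni(n)$-orbit exactly
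when they have isomorphic labels at each point. For a finite based set
$Z$, the map $q$ is thus a continuous bijection, and by compactness a
homeomorphism, from $\K G(Z;\mb C^n)/\Uni(n)$ onto the open and closed
part of $\Rep(G)^{Z \setminus *}$ with total dimension at most $n$.
Evaluation on $S^m$ commutes with colimits of $\Gamma$-spaces. Therefore
$R[G]_m$ is the union of the $Y(\mb C e,\mb C^n)$ along closed
inclusions, and $qi$ is bijective.

Given $W$ and $V$, put $V' = V \oplus (W \otimes V)$. For
$0 \leq t \leq \pi/2$ define isometric embeddings
\begin{gather*}
h_t\co W \otimes V \to W \otimes V'
   = (W \otimes V) \oplus (W \otimes W \otimes V),\\
h_t(x) = \big((\cos t)\, x,\ (\sin t)\, e \otimes x\big).
\end{gather*}
Each is equivariant for the homomorphism $\Uni(V) \to \Uni(V')$ given by
$a \mapsto a \oplus (1 \otimes a)$. They therefore induce a based
homotopy of maps $Y(W,V) \to Y(W,V')$. At $t=0$ this is the
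stabilization map. At $t = \pi/2$ it factors through $Y(\mb C e,V')$,
because $h_{\pi/2}$ has image in $e \otimes V'$. Hence $i$ is
surjective.
\end{proof}

\section{Fixed points in unitary deformation $K$-theory}
\label{sec:fixed}

Giving labels the trivial $G$-action defines a map $ku[V] \to \K G[V]$.
Extending scalars, we get a $\Uni(V)$-equivariant map
\[
\mu\co Q \wedge_{ku} ku[V] \to \K G[V],
\]
where $\Uni(V)$ acts trivially on $Q$.

\begin{prop}
\label{prop:fixed}
For every closed subgroup $H \subset \Uni(V)$, the map $\mu$ induces a
weak equivalence
\[
\mu^H\co Q \wedge_{ku} \big(ku[V]^H\big) \to \K G[V]^H.
\]
\end{prop}

\begin{proof}
Write $V = \bigoplus_{i=1}^r M_i \otimes L_i$, where the $L_i$ are
distinct irreducible representations of $H$ and the $M_i$ are nonzero
multiplicity spaces. For finite dimensional $W$, Schur's lemma gives an
isomorphism of $*$-algebras
\[
\prod_{i=1}^r \End(W \otimes M_i) \cong \End(W \otimes V)^H,
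\qquad (A_i) \mapsto \bigoplus_i A_i \otimes 1_{L_i}.
\]
As $H$ does not move the points of $S^m$, a configuration is fixed
exactly when the operators $\rho_j(g)$ of its labels all commute with
$H$. We thus obtain a continuous bijection
\[
\prod_{i=1}^r \K G(S^m; W \otimes M_i) \to \K G(S^m; W \otimes V)^H,
\]
which tensors the labels of the $i$th configuration with $L_i$ and
superimposes the results. It is a homeomorphism by
Proposition~\ref{prop:cells}. Taking the union over $W \subset \cU_m$
gives an isomorphism of $\K G$-modules
$\prod_i \K G[M_i] \cong \K G[V]^H$.

Choose a unit vector in each $M_i$. The resulting maps
$\K G \to \K G[M_i]$ are homotopy equivalences in positive levels, so the
composite
\[
f_G\co \bigvee_{i=1}^r \K G \to \prod_{i=1}^r \K G \to
\prod_{i=1}^r \K G[M_i] \cong \K G[V]^H
\]
is a weak equivalence. The same choices give a weak equivalence
$f_1\co \bigvee_i ku \to ku[V]^H$ for the trivial group. By associativity
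of the tensor product, the square
\[
\xymatrix{
\bigvee_{i=1}^r Q \ar[r] \ar[d]_{Q \wedge_{ku} f_1} &
\bigvee_{i=1}^r \K G \ar[d]^{f_G} \\
Q \wedge_{ku} (ku[V]^H) \ar[r]^-{\mu^H} & \K G[V]^H
}
\]
commutes. Its other three maps are weak equivalences, so $\mu^H$ is one.
\end{proof}

We next recall how fixed points determine orbits \cite{elmendorf}. Let
$U$ be a compact Lie group and $\cO$ the topological category of orbits
$U/H$, for $H$ closed, and equivariant maps. A based $U$-space $X$ gives a continuous
functor $U/H \mapsto X^H$ on $\cO^{op}$. Its homotopy colimit
$\hocolim_H X^H$ is the realization of the bar construction with
$p$-simplices
\[
\bigvee_{H_0,\ldots,H_p}
\big(\cO(U/H_0,U/H_1) \times \cdots \times
\cO(U/H_{p-1},U/H_p)\big)_+ \wedge X^{H_p}.
\]
The maps $X^H \to X/U$ are compatible with all morphisms of $\cO$, and
so define a map out of this homotopy colimit.

\begin{prop}
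\label{prop:elmendorf}
If $X$ is obtained from its basepoint by attaching a sequence of cells
$U/K \times D^k$, then $\hocolim_H X^H \to X/U$ is a homotopy
equivalence.
\end{prop}

\begin{proof}
For $X = (U/K \times A)_+$ with $A$ a disk or a sphere, the diagram of
fixed points is $\cO(-,U/K)_+ \wedge A_+$. Its bar construction has an
extra degeneracy, which shows that the map to $A_+ = X/U$ is a homotopy
equivalence. Fixed points preserve pushouts along closed inclusions and
unions of sequences of closed inclusions. Hence both sides take a cell
attachment to a pushout along a cofibration, and both commute with the
union of the stages. The claim follows by induction from the gluing
lemma.
\end{proof}

The same formula defines the homotopy colimit of any continuous diagram
$F$ of $ku$-modules on $\cO^{op}$, and it is computed levelwise. It
commutes with $Q \wedge_{ku} (-)$, which preserves colimits and smash
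products with spaces. It also preserves objectwise weak equivalences:
the morphism spaces of $\cO$ are compact manifolds, so the skeleta form
a sequence of cofibrations whose quotients are wedges of spectra
$A \wedge F(U/H)$, with $A$ a finite CW complex.

\begin{thm}[Lawson]
\label{thm:main}
For every finitely generated group $G$, the map $q\co \K G \to R[G]$
induces a weak equivalence of $\HZ$-modules
\[
\K G \wedge_{ku} \HZ \to R[G],
\]
where the smash product is derived.
\end{thm}

\begin{proof}
Take $V = \mb C^n$ and $U = \Uni(n)$. The maps $\mu^H$ are natural in
$U/H$, so there is a commutative square
\[
\xymatrix{
Q \wedge_{ku} \hocolim_H ku[\mb C^n]^H \ar[r] \ar[d] &
\hocolim_H \K G[\mb C^n]^H \ar[d] \\
Q \wedge_{ku} \big(ku[\mb C^n]/\Uni(n)\big) \ar[r] &
\K G[\mb C^n]/\Uni(n).
}
\]
The top map is the homotopy colimit of the $\mu^H$, hence a weak
equivalence by Proposition~\ref{prop:fixed}. The vertical maps are weak
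equivalences by Propositions~\ref{prop:cells} and~\ref{prop:elmendorf},
applied to the trivial group and to $G$. So the bottom map is a weak
equivalence.

These bottom maps are compatible as $n$ increases. Their mapping
telescope is the top row of the square
\[
\xymatrix{
Q \wedge_{ku} \hocolim_n \big(ku[\mb C^n]/\Uni(n)\big)
  \ar[r] \ar[d]_{Q \wedge_{ku} q} &
\hocolim_n \K G[\mb C^n]/\Uni(n) \ar[d]^{q} \\
Q \wedge_{ku} \HZ \ar[r] & R[G],
}
\]
whose bottom row is the map in the statement. The square commutes
because, for a $G$-plane $E$ and a vector space $F$, the class of
$E \otimes F$ in $\Rep(G)$ is $\dim F$ times that of $E$. The vertical
maps are weak equivalences by Proposition~\ref{prop:orbits}, again
applied to the trivial group and to $G$. Hence so is the bottom map.
\end{proof}

\begin{cor}
\label{cor:bott}
Multiplication by the Bott element $\beta \in \pi_2(ku)$ fits into a
homotopy cofiber sequence of $ku$-modules
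\[
\Sigma^2 \K G \xrightarrow{\ \beta\ } \K G \xrightarrow{\ q\ } R[G],
\]
and there is a strongly convergent spectral sequence
\[
E^2_{s,t} = E^3_{s,t} = \pi_s(R[G]) \otimes \pi_t(ku)
\Rightarrow \pi_{s+t}(\K G).
\]
\end{cor}

\begin{proof}
We argue as in \cite{bott}. Since $\pi_*(ku) = \mb Z[\beta]$, the
cofiber of $\beta\co \Sigma^2 ku \to ku$ is $\HZ$. Applying
$Q \wedge_{ku} (-)$ and Theorem~\ref{thm:main} gives the cofiber
sequence. The powers of $\beta$ then filter $\K G$ by the spectra
$\Sigma^{2j} \K G$, with layers $\Sigma^{2j} R[G]$. We index the spectral
sequence of this filtration by $t = 2j$; its first possible differential
is then $d^3$. It converges strongly because $\K G$, being the spectrum
of a $\Gamma$-space, is connective.
\end{proof}

\section{Example: the Bott element}
\label{sec:example}

For the trivial group, Proposition~\ref{prop:orbits} implies that
$\beta$ dies in $ku[\mb C^n]/\Uni(n)$ for large $n$. One can see this
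happen at $n = 2$. Let $W$ be two-dimensional, so that the sphere
$\mb P(W)$ of lines in $W$ carries the Bott class. View a unit vector in
$W \otimes \mb C^2$ as a linear map $T\co (\mb C^2)^* \to W$. The
operator $TT^*$ is a complete invariant of its $\Uni(2)$-orbit, and this
identifies
\[
\mb P(W \otimes \mb C^2)/\Uni(2) \cong
\{A \in \End(W) \mid A = A^* \geq 0,\ \operatorname{tr} A = 1\}.
\]
The right side is the Bloch ball, a convex $3$-dimensional body. Its
boundary is the set of rank one projections, which is the image of
$\mb P(W)$.

\end{document}
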